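\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J^2}
\newcommand{\F}{\mathcal F}
\newcommand{\FD}{\widetilde{\mathcal F}}
\newcommand{\G}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\veps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\USC}{USC}

\title[Comparison by local monotonicity and symmetry]{Comparison principles by local monotonicity and symmetry for constant coefficient subequations and PDEs}
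\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirant, Harvey, Lawson and Payne proved comparison for constant coefficient subequations having a monotonicity cone with a strict approximator. We show that monotonicity is needed only near certain \emph{critical jets}, and only for one value of the gradient at a time. The more symmetric the subequation, the fewer critical jets it has. If monotonicity is missing at countably many gradients, we identify the only obstruction to comparison.

For rotation invariant equations in dimension $n\ge2$ which are locally uniformly elliptic or of $k$-Hessian type, $k<n$, this gives a necessary and sufficient condition for comparison. No modulus of continuity in the gradient is assumed. For example, if $H$ is any continuous function, comparison for $\Delta u=H(|Du|)$ fails on a ball of radius $R$ exactly when $H(0)=0$, $\int_0 ds/|H(s)|<\infty$ and $\liminf_{s\searrow0}|H(s)|/s>(n-1)/R$.
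\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this paper is to weaken the hypothesis of the General Comparison Theorem of Cirant, Harvey, Lawson and Payne \cite{CHLP}, far enough that comparison can be decided completely for a large class of equations. Their theorem asks for one monotonicity cone which works on the whole jet space. Geometrically, this is a global Lipschitz condition on the equation. We will see that \emph{symmetry} can replace most of this monotonicity.

\subsection{The potential theory setting}
We use the language of \cite{CHLP}. Let $\J=\R\times\R^n\times\mathcal S(n)$. A \emph{subequation} is a non-empty proper subset $\F\subset\J$ such that
\begin{itemize}
\item[(P)] $\F+(0,0,P)\subset\F$ for all $P\ge0$;
\item[(N)] $\F+(s,0,0)\subset\F$ for all $s\le0$;
\item[(T)] $\F=\overline{\Int\F}$.
\end{itemize}
Its \emph{dual} is the subequation $\FD=-(\J\setminus\Int\F)$. An upper semicontinuous function on an open set $X$ is \emph{$\F$-subharmonic}, written $u\in\F(X)$, if the $2$-jets of its $C^2$ upper test functions lie in $\F$. \emph{Comparison holds} on a bounded open set $\Omega$ if
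\begin{equation}\label{C}
u+v\le0\ \text{ on }\partial\Omega\quad\Longrightarrow\quad u+v\le0\ \text{ on }\Omega
\end{equation}
for all $u,v\in\USC(\overline\Omega)$ with $u\in\F(\Omega)$ and $v\in\FD(\Omega)$. Here $-v$ plays the role of the supersolution.

The General Comparison Theorem \cite[Theorem 7.5]{CHLP} gives \eqref{C} under two assumptions. First, $\F+\cM\subset\F$ for a convex cone subequation $\cM$. Second, there is a \emph{strict approximator}, that is, $\psi\in C(\overline\Omega)\cap C^2(\Omega)$ with $J^2_x\psi\in\Int\cM$ on $\Omega$.

\subsection{Localizing the monotonicity}
The \emph{symmetry group} $G$ of $\F$ consists of those $g\in GL(n,\R)$ for which $(r,p,A)\mapsto(r,g^Tp,g^TAg)$ maps $\F$ onto itself. It is a closed subgroup, possibly trivial. Let $\g$ be its Lie algebra, and let
\[
\Pi_p:=\text{the orthogonal projection of $\R^n$ onto }\{S^Tp:\ S\in\g\}.
\]

\begin{defn}\label{def:reg}
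A jet $J=(r,p,A)\in\F$ is \emph{critical} if
\begin{equation}\label{crit}
J+t\,(-1,\,0,\,A^2+\Pi_p)\notin\Int\F\quad\text{for some }t>0 .
\end{equation}
Let $\Sigma(p)\subset\partial\F$ be the set of critical jets with gradient $p$.

The vector $p$ is \emph{regular} for $(\F,\Omega)$ if the following holds. For each compact $Q\subset\Sigma(p)$, and each compact $K\subset\Omega$ lying in a translate of $\ker\Pi_p$, there are open sets $\cU\supset Q$ in $\J$ and $V\supset K$ in $\R^n$, and functions $\psi_j\to0$ in $C^2(V)$, such that
\begin{equation}\label{reg}
(\F\cap\cU)+J^2_x\psi_j\subset\Int\F\qquad\text{for all $x\in V$ and all $j$}.
\end{equation}
In particular, $p$ is regular if $\Sigma(p)=\emptyset$.
\end{defn}

\begin{defn}\label{def:flat}
A \emph{flat pair of slope $p$} in $\Omega$ consists of locally quasi-convex functions $u\in\F(V)$ and $v\in\FD(V)$ on an open set $V\subset\Omega$ such that, for constants with $a+b>0$,
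\[
u\le a+\ip px\quad\text{and}\quad v\le b-\ip px\quad\text{on }V,
\]
and the \emph{contact set} $\{x\in V: u+v=a+b\}$ is non-empty and compact.
\end{defn}

At a contact point $x$ the two affine functions are test functions. By (N), it follows that
\begin{equation}\label{levels}
[-v(x),u(x)]\ \subset\ L_\F(p):=\{r:\ (r,p,0)\in\partial\F\}.
\end{equation}
So a flat pair of slope $p$ can exist only if $L_\F(p)$ has interior.

\begin{thm}[The Localized Comparison Theorem]\label{thm:A}
Let $\F$ be any subequation, let $\Omega\subset\R^n$ be bounded and open, and let $Z$ be the set of vectors which are not regular for $(\F,\Omega)$.
\begin{itemize}
\item[(a)] If $Z$ is empty, then comparison holds on $\Omega$.
\item[(b)] Suppose that $Z$ is at most countable. Then comparison holds on every open subset of $\Omega$ if and only if there is no flat pair in $\Omega$ with slope in $Z$.
\end{itemize}
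\end{thm}

The General Comparison Theorem is the case of (a) in which $\cU=\J$ and $\psi_j=\psi/j$ for all $p$, $Q$ and $K$, since $\F+\Int\cM\subset\Int\F$.

\subsection{Isotropic subequations}
Call $\F$ \emph{isotropic} if $n\ge2$ and $G$ contains a closed subgroup of $O(n)$ which is transitive on the unit sphere, such as $SO(n)$, $U(n/2)$ or $G_2$. For $p\ne0$, let $P_p$ and $P_{p^\perp}$ be the orthogonal projections onto $\R p$ and $p^\perp$. The tangent space to the orbit of $p$ under such a subgroup is $p^\perp$. Hence
\begin{equation}\label{iso}
\Pi_p\ge P_{p^\perp}\quad\text{for }p\neq0 .
\end{equation}
A first consequence is that the restriction on the size of the domain in the Fundamental Family Comparison Theorem \cite[Theorem 7.6]{CHLP} is often unnecessary.

\begin{thm}[Comparison without a strict approximator]\label{thm:M}
Suppose that $\F$ is isotropic and that $\F+\cM\subset\F$ for some convex cone subequation $\cM$. If $L_\F(0)$ has empty interior, then comparison holds on every bounded open set.
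\end{thm}

With some ellipticity, no monotonicity cone is needed.

\begin{defn}\label{def:ell}
$\F$ is \emph{tangentially elliptic} if $(r,p,A+tP_{p^\perp})\in\Int\F$ whenever $(r,p,A)\in\F$, $p\ne0$ and $t>0$.

$\F$ is \emph{locally uniformly elliptic} if each bounded set $\mathcal B\subset\J$ admits $\theta>0$ such that
\[
(r,p,A)\in\F,\quad p\ne0,\quad \theta\tr B^+>\tr B^-\quad\Longrightarrow\quad(r,p,A+B)\in\Int\F
\]
whenever both jets lie in $\mathcal B$. Here $B^\pm\ge0$ are the positive and negative parts of $B$.
\end{defn}

For $n\ge2$ the second condition implies the first. Given a unit vector $e$ and $s>0$, put
\begin{align*}
\cR(r,s,\lambda,\kappa)&:=(r,\ se,\ -\lambda P_e-\kappa sP_{e^\perp}),\\
f_\F(r,\kappa,s)&:=\sup\{\lambda\in\R:\ \cR(r,s,\lambda,\kappa)\in\F\}\in[-\infty,\infty].
\end{align*}
For isotropic $\F$, the choice of $e$ does not affect whether this jet lies in $\F$ or in $\Int\F$. A function $f$ is called \emph{non-Osgood} if, for some $s_0>0$, one has $f\ge0$ on $(0,s_0]$ and $\int_0^{s_0}ds/f(s)<\infty$.

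\begin{thm}[The Isotropic Comparison Theorem]\label{thm:B}
Let $\F$ be isotropic, and assume one of the following:
\begin{itemize}
\item[(i)] $\F$ is locally uniformly elliptic;
\item[(ii)] $\F$ is tangentially elliptic, and the subharmonics of at least one of $\F$, $\FD$ satisfy the strong maximum principle.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[(a)] Comparison holds on a bounded open set $\Omega$ if and only if \eqref{C} holds for all pairs in which $u$ or $v$ is constant.
\item[(b)] Comparison fails on a ball of radius $R$ if and only if there are $\G\in\{\F,\FD\}$, $r\in\Int L_\G(0)$ and $\kappa>1/R$ such that $f_\G(r,\kappa,\cdot)$ is non-Osgood.
\end{itemize}
\end{thm}

\subsection{The differential operator setting}
For operators the criterion becomes explicit.

\begin{thm}[Uniformly elliptic operators]\label{thm:C}
Let $n\ge2$. Suppose that $F\in C(\J)$ has a zero, is non-increasing in $r$, and is invariant under a closed subgroup of $O(n)$ which is transitive on the sphere. Suppose that on each bounded subset of $\J$ there are constants $0<\alpha\le\beta$ with
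\begin{equation}\label{UE}
\alpha\tr P\le F(r,p,A+P)-F(r,p,A)\le\beta\tr P\qquad\text{for }P\ge0 .
\end{equation}
Then comparison for viscosity sub- and supersolutions of $F(u,Du,D^2u)=0$ fails on some bounded open set if and only if there is $r\in\R$ such that $F(\cdot,0,0)$ vanishes near $r$ and
\begin{equation}\label{critC}
\liminf_{s\searrow0}\frac{|F(r,se,0)|}{s}>0,\qquad\int_0\frac{ds}{|F(r,se,0)|}<\infty .
\end{equation}
\end{thm}

Thus comparison on all bounded domains is decided by the values $F(r,p,0)$ with $p$ small. Elsewhere the continuous dependence on $p$ may be arbitrarily rough. In the next result $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues.

\begin{thm}[Laplace and Hessian equations]\label{thm:D}
Let $1\le k\le n-1$ and $H\in C([0,\infty))$. If $k\ge2$, assume $H\ge0$ and use $k$-admissible viscosity sub- and supersolutions. Comparison for $\sigma_k(D^2u)=H(|Du|)$ fails on a ball of radius $R$ if and only if
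\begin{equation}\label{critD}
H(0)=0,\qquad\int_0\frac{s^{k-1}}{|H(s)|}\,ds<\infty,\qquad\liminf_{s\searrow0}\frac{|H(s)|}{s^k}>\binom{n-1}{k}R^{-k}.
\end{equation}
\end{thm}

For instance, $\Delta u=-\big||Du|-1\big|^{1/2}$ satisfies comparison on every bounded domain when $n\ge2$. It does not when $n=1$ (Example \ref{exe:1}).

\subsection{Outline of the method}
Starting from a pair which violates \eqref{C}, the proof has three steps.

\smallskip\noindent\textbf{Step 1 (Generic position).} Move $u$ by small translations and symmetries $\gamma$. After regularization, $\max(u\circ\gamma+v)$ is a quasi-convex function of $\gamma$. It is therefore twice differentiable for almost every $\gamma$.

\smallskip\noindent\textbf{Step 2 (Critical jets).} For such $\gamma$, existence of the first derivative forces $u\circ\gamma$ to have the same gradient $p$ at all maximum points. Existence of the second derivative forces the limiting jets there to be critical. It follows that $p$ is not regular.

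\smallskip\noindent\textbf{Step 3 (Flat pairs).} If $Z$ is countable, the maximum is affine on an open set of translations, and this produces a flat pair. In Theorem \ref{thm:B} one has $Z\subset\{0\}$, and flat pairs can be analyzed with radial barriers.

\subsection{Relation to the literature and limitations}
The monotonicity-duality method originates with Harvey and Lawson \cite{HL09}. Cirant, Payne and Redaelli \cite{CPR} extended the General Comparison Theorem to variable coefficients, retaining the cone and the strict approximator. On the operator side, Jensen \cite{Je} treated uniformly elliptic operators which are Lipschitz in $p$. Further sufficient structure conditions for equations without strict monotonicity in $r$ are given in \cite{BB,BR,BM,KK,LE}.

The closest of these is the work of Barles and Busca \cite{BB}. They studied $\max_x(u(x+h)+v(x))$ as a function of $h$, and invoked the strong maximum principle when it is locally constant. Step 3 develops that idea. The term $A^2$ in \eqref{crit} is implicit in the matrix inequality of the theorem on sums \cite{CIL}, and a gain of this kind was used by Ishii and Lions \cite{IL}.

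The function $f_\F$ is modeled on the characteristic function of Harvey and Lawson \cite{HL16}, who characterized the \emph{strong maximum principle} for invariant pure second order subequations by an integral test. The role of Osgood's condition in maximum principles with gradient terms is also known; see, for example, Avelin and Julin \cite[Lemma 3.2]{AJ}. Those results concern a single subsolution, and our barriers are of the same classical kind.

To our knowledge, the new points are the localization in Theorem \ref{thm:A}, the gain $\Pi_p$ coming from symmetries, and the resulting characterizations of comparison for \emph{arbitrary} pairs.

The method requires constant coefficients. Regularity of all gradients is only a sufficient condition for comparison, and we do not classify anisotropic equations.

\section{Subharmonics and Quasi-convex Functions}

We use the following elementary facts from \cite[Sections 2, 3 and Appendix D]{CHLP}. The dual of $\FD$ is $\F$, one has $\Int\FD=-(\J\setminus\F)$, and $\partial\FD=-\partial\F$. The set $\Int\F$ satisfies (P) and (N). Being $\F$-subharmonic is a local property, preserved by finite maxima. The $2$-jet of an $\F$-subharmonic function lies in $\F$ at each point of twice differentiability. Conversely, a $C^2$ function with jets in $\F$ is $\F$-subharmonic. Directly from the definition of $G$, composition with $x\mapsto g(x+h)$ preserves $\F$-subharmonicity for $g\in G$.

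A function is \emph{quasi-convex} if it becomes convex after adding $C|x|^2$ for some $C$. Its composition with a smooth map is locally quasi-convex. \emph{Twice differentiable} at a point means having a second order Taylor expansion there. The following facts about locally quasi-convex functions are standard; see \cite[Appendix]{CIL} and \cite[Lemma 2.10]{CHLP}.
\begin{itemize}
\item[(Q1)] (Alexandroff) They are twice differentiable almost everywhere. At such points the gradient, taken where it exists, has the corresponding first order expansion.
\item[(Q2)] If a sum of such functions has an upper test function at a point, each summand is differentiable there. The gradient is continuous on the set where it exists.
\item[(Q3)] (Jensen, Slodkowski) Let $\Psi$ have a local maximum at $z$, and let $E$ be a set of full measure on which $\Psi$ is twice differentiable. Then there are $z_i\in E$ and $\veps_i\to0$ with $z_i\to z$, $D\Psi(z_i)\to0$ and $D^2\Psi(z_i)\le\veps_iI$.
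\item[(Q4)] If $D^2\Psi\ge0$ almost everywhere on a ball, then $\Psi$ is convex there.
\end{itemize}

\begin{lem}[Regularization]\label{lem:sup}
Suppose that comparison fails on $\Omega$. Then there are open sets $U\Subset W\Subset\Omega$ and quasi-convex functions $u,v$ on $\R^n$ such that $u\in\F(W)$, $v\in\FD(W)$ and
\begin{equation}\label{gap}
\max_{\overline U}(u+v)>\max_{\partial U}(u+v)>0 .
\end{equation}
\end{lem}

\begin{proof}
Let $u_0,v_0$ violate \eqref{C}. Put $m_0=\max(u_0+v_0)>0$, and let $C$ be an upper bound for both functions. Define
\[
u(x)=\max_{y\in\overline\Omega}\Big(u_0(y)-\frac{|x-y|^2}{\veps}\Big),\qquad v(x)=\max_{z\in\overline\Omega}\Big(v_0(z)-\frac{|x-z|^2}{\veps}\Big).
\]
These functions are finite and quasi-convex. Suppose that $u(x)+v(x)\ge m_0/2$, and let $y,z$ be maximizers. Then
\[
|x-y|^2+|x-z|^2\le2C\veps\quad\text{and}\quad u_0(y)+v_0(z)\ge m_0/2 .
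\]
By upper semicontinuity, as $\veps\to0$ all such $x,y,z$ approach the compact set $\{u_0+v_0\ge m_0/2\}\subset\Omega$. Hence for small $\veps$ we have $W:=\{u+v>m_0/2\}\Subset\Omega$, and $y,z\in\Omega$ whenever $x\in W$.

If $\varphi$ is an upper test function for $u$ at $x\in W$, then $\varphi(\cdot+x-y)+|x-y|^2/\veps$ is one for $u_0$ at $y$. By (N), $J^2_x\varphi\in\F$. The same argument applies to $v$. Take $U=\{u+v>3m_0/4\}$.
\end{proof}

\section{The Localized Comparison Theorem}

Let $u,v,U,W$ be as in Lemma \ref{lem:sup}. For $\tau=(S,h)\in\g\times\R^n$ put
\[
\gamma_\tau(x)=e^S(x+h),\qquad u_\tau=u\circ\gamma_\tau,\qquad M(\tau)=\max_{\overline U}\,(u_\tau+v).
\]
Let $T$ be a product of balls about the origins of $\g$ and $\R^n$. We take it so small that $\tau\mapsto\gamma_\tau$ is a chart for the Lie group $G\ltimes\R^n$, that $\gamma_\tau(\overline U)\subset W$, and that \eqref{gap} holds with $u_\tau$ in place of $u$, for all $\tau\in\overline T$. Then $u_\tau$ is $\F$-subharmonic near $\overline U$. The function $M$ is quasi-convex on $T$, since it is a supremum of uniformly quasi-convex functions.

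\begin{prop}[Generic contact is critical]\label{prop:key}
If $M$ is twice differentiable at $\tau_0\in T$, then $p:=D_hM(\tau_0)$ is not regular for $(\F,\Omega)$.
\end{prop}

\begin{proof}
For small $\tau$ we have $\gamma_{\tau_0}\circ\gamma_\tau=\gamma_{\phi(\tau)}$, where $\phi$ is smooth and $\phi(0,h)=\tau_0+(0,h)$. After replacing $u$ by $u_{\tau_0}$ and shrinking $T$, we may therefore assume that $\tau_0=0$.

Put $m=M(0)>0$, $\ell=DM(0)$ and $K=\{x\in\overline U:u+v=m\}$. By \eqref{gap}, $K$ is a compact subset of $U$. The Taylor expansion of $M$ provides a constant $C$ such that
\begin{equation}\label{Psi}
\Psi(x,\tau):=u_\tau(x)+v(x)-\ell(\tau)-C|\tau|^2\ \le\ m-|\tau|^2\quad\text{on }\overline U\times\overline T .
\end{equation}
Thus $\Psi$ is locally quasi-convex, and its set of maximum points is $K\times\{0\}$.

\smallskip\noindent\emph{Step 1: first order information.}
Let $x\in K$. By (Q2), $u$ and $v$ are differentiable at $x$. The equation $D\Psi(x,0)=0$ says that
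\[
Du(x)=p,\qquad Dv(x)=-p,\qquad\ip{p}{Sx}=\ell(S,0)\ \text{ for all }S\in\g .
\]
So $\ip{S^Tp}{x-x'}=0$ for all $x,x'\in K$. That is, $K$ lies in a translate of $\ker\Pi_p$.

\smallskip\noindent\emph{Step 2: a compact set of critical jets.}
Let $E$ be the set of $(x,\tau)\in U\times T$ such that $u$ is twice differentiable at $\gamma_\tau(x)$ and $v$ is twice differentiable at $x$. By (Q1) and Fubini's theorem, $E$ has full measure. On $E$ the function $\Psi$ is twice differentiable, with derivatives given by the chain rule.

For $0<\delta\le1$, let $E_\delta$ be the set of points of $E$ at distance less than $\delta$ from $K\times\{0\}$ at which $D^2\Psi\le\delta I$. On $E_\delta$ we have $D^2u_\tau(x)+D^2v(x)\le I$, and both summands are bounded below by quasi-convexity. Hence both are bounded. By the chain rule, the full Hessian $D^2\Psi$ is then bounded on $E_\delta$. Define the compact, possibly empty, sets
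\[
Q_\delta=\overline{\{J^2_xu_\tau:\ (x,\tau)\in E_\delta\}}\subset\F,\qquad Q=\bigcap_{\delta>0}Q_\delta .
\]
We claim that $Q\subset\Sigma(p)$.

Given $J\in Q$, choose $(x_i,\tau_i)\in E_{1/i}$ with $J^2_{x_i}u_{\tau_i}\to J$. Along a subsequence,
\[
x_i\to x\in K,\qquad D^2v(x_i)\to B,\qquad D^2\Psi(x_i,\tau_i)\to\mathbf H\le0 .
\]
By (Q2) and Step 1, $J=(u(x),p,A)$ for some $A$, and $(v(x),-p,B)\in\FD$. The $xx$-block of $\mathbf H$ is $A+B$, so $P:=-(A+B)\ge0$. By the definition of $\FD$,
\begin{equation}\label{notint}
J+(-m,0,P)=-(v(x),-p,B)\notin\Int\F .
\end{equation}
The chain rule gives the mixed block of $\mathbf H$:
\begin{equation}\label{mixed}
\mathbf H\big((\xi,0),(0,(S,h))\big)=\ip{A\xi}{Sx+h}+\ip{S^Tp}{\xi}.
\end{equation}
Suppose that $P\xi=0$. Then the semidefinite quadratic form $\mathbf H$ vanishes at $(\xi,0)$, so $(\xi,0)$ lies in its kernel. Hence \eqref{mixed} vanishes for all $(S,h)$. Taking $S=0$ gives $A\xi=0$, and then varying $S$ gives $\Pi_p\xi=0$.

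Thus $\ker P\subset\ker(A^2+\Pi_p)$. Consequently $P\ge t(A^2+\Pi_p)$ for some $t\in(0,m]$. Since $\Int\F$ satisfies (P) and (N), \eqref{notint} implies \eqref{crit}. This proves the claim.

\smallskip\noindent\emph{Step 3: perturbation.}
Suppose that $p$ is regular, and take $\cU,V,\psi_j$ for these sets $Q$ and $K$. Shrinking $V$, we may assume that $V\Subset U$ and $\psi_j\to0$ in $C^2(\overline V)$. The compact sets $Q_\delta$ decrease to $Q$, so we can fix $\delta$ with $Q_\delta\subset\cU$.

Let $(y_j,\sigma_j)$ maximize $\Psi(x,\tau)+\psi_j(x)$ on $\overline V\times\overline T$. By \eqref{Psi}, these points approach $K\times\{0\}$. Fix $j$ so large that $(y_j,\sigma_j)$ is an interior point within $\delta/2$ of $K\times\{0\}$, that $\|D^2\psi_j\|\le\delta/2$ on $V$, and that
\[
m':=u_{\sigma_j}(y_j)+v(y_j)+\psi_j(y_j)>0 .
\]
Apply (Q3) to $\Psi+\psi_j$ at $(y_j,\sigma_j)$ with the set $E$. The resulting points $(x_i,\tau_i)$ eventually lie in $E_\delta$. Along a subsequence,
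\[
J^2_{x_i}u_{\tau_i}\to J\in Q_\delta\subset\F\cap\cU\qquad\text{and}\qquad J^2_{x_i}v\to J'\in\FD .
\]
The $x$-components of the conclusions of (Q3) give
\[
J+J'+J^2_{y_j}\psi_j=(m',0,-P')\quad\text{with }P'\ge0 .
\]
By \eqref{reg}, (P) and (N),
\[
-J'=J+J^2_{y_j}\psi_j+(-m',0,P')\in\Int\F .
\]
This contradicts $J'\in\FD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If comparison fails on $\Omega$, then Proposition \ref{prop:key} and (Q1) show that $D_hM\in Z$ almost everywhere on $T$. In particular $Z\ne\emptyset$, which proves (a).

For (b), suppose that comparison fails on an open subset of $\Omega$. A vector which is regular for $\Omega$ is regular for each open subset, so we may assume that the subset is $\Omega$. By Fubini's theorem, there is $S_0$ such that the quasi-convex function $M_0(h)=M(S_0,h)$ satisfies $DM_0\in Z$ almost everywhere.

Since $Z$ is countable, almost every $h$ is a density point of the level set of $DM_0$ which contains it. By (Q1), $D^2M_0=0$ almost everywhere, so $M_0$ is convex by (Q4). For some $p\in Z$ the set $\{DM_0=p\}$ has positive measure. It is contained in the convex set where $M_0-\ip p\cdot$ is minimal, and that set therefore has interior. So $M_0$ is affine with gradient $p$ on a ball $B_\delta(h_0)$.

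Replace $u$ by $u_{(S_0,h_0)}$. Put
\[
m=M_0(h_0)>0,\qquad\hat u=u-\ip p\cdot,\qquad\hat v=v+\ip p\cdot .
\]
Then
\begin{equation}\label{sep}
\hat u(y)+\hat v(x)\le m\qquad\text{whenever }x\in\overline U\text{ and }|y-x|<\delta .
\end{equation}
The set $K=\{x\in\overline U:u+v=m\}$ is a non-empty compact subset of $U$, and we may assume $\delta<\operatorname{dist}(K,\partial U)$. For $x_0\in K$, use \eqref{sep} first with $x=x_0$ and then with $y=x_0$. This gives $\hat u\le\hat u(x_0)$ and $\hat v\le\hat v(x_0)$ on $B_\delta(x_0)$.

Let $a$ be a value of $\hat u$ on $K$, let $b=m-a$, and let $V$ be the $\delta$-neighborhood of $K'=K\cap\{\hat u=a\}$. Then $\hat u\le a$ and $\hat v\le b$ on $V$, with simultaneous equality exactly on $K'$. This is a flat pair of slope $p$.

Conversely, let $(u,v)$ be a flat pair on $V$, and let $V'\Subset V$ be a neighborhood of its contact set. Choose $c\in(0,a+b)$ with $u+v\le c$ on $\partial V'$. By (N), $u-c$ is $\F$-subharmonic, and $(u-c,v)$ violates comparison on $V'$.
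\end{proof}

\section{Comparison for Isotropic Subequations}

Throughout this section $\F$ is isotropic. So is $\FD$. Both conditions of Definition \ref{def:ell} also pass to the dual, because the implication $J\in\F\Rightarrow J+J'\in\Int\F$ is the contrapositive of $-J-J'\in\FD\Rightarrow-J\in\Int\FD$.

\subsection{Monotonicity cones on arbitrary domains}

\begin{proof}[Proof of Theorem \ref{thm:M}]
By Theorem \ref{thm:A}(b) and \eqref{levels}, it is enough to show that every $p\ne0$ is regular. By \eqref{iso}, we need only consider compact sets $K$ contained in a line $x_0+\R p$.

Choose $(r_0,q,A_0)\in\Int\cM$ with $\ip qp\ne0$. The matrix $q\otimes q+P_{p^\perp}$ is positive definite, so $\mu(q\otimes q+P_{p^\perp})\ge A_0$ for some $\mu>0$. Put
\[
w(x)=e^{\mu\ip qx},\qquad\psi(x)=\frac{w(x)}{\mu}+\frac C2\,|P_{p^\perp}(x-x_0)|^2-C .
\]
On $K$ we have
\[
J^2_x\psi=w\cdot\Big(\frac1\mu-\frac Cw,\ q,\ \mu\,q\otimes q+\frac Cw P_{p^\perp}\Big).
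\]
For large $C$ this lies in $\Int\cM$, by (P) and (N) for $\cM$. By continuity, $J^2_x\psi\in\Int\cM$ on a bounded neighborhood $V$ of $K$. Now \eqref{reg} holds with $\cU=\J$ and $\psi_j=\psi/j$.
\end{proof}

\subsection{Radial barriers}
Since $\F$ is closed and satisfies (P), the function $f_\F(r,\kappa,\cdot)$ is upper semicontinuous, and
\begin{equation}\label{char}
\cR(r,s,\lambda,\kappa)\in\F\iff\lambda\le f_\F(r,\kappa,s).
\end{equation}

\begin{lem}[Touching the maximum set with a sphere]\label{lem:touch}
Let $u$ be quasi-convex and $\F$-subharmonic near $z$, with $r<u\le a=u(z)$. Let $t(x)=\epsilon(|x-y|-\rho)$, where $\epsilon=\pm1$ and $\rho=|z-y|>0$. Suppose that $u(x)<a$ for all $x\ne z$ near $z$ with $t(x)\ge0$. Then $f_\F(r,\kappa,\cdot)$ is non-Osgood for every $\kappa<\epsilon/\rho$.
\end{lem}

\begin{proof}
Take a closed ball $D$ with center $z$ and radius $d<\rho$, so small that the hypotheses hold on a neighborhood of $D$ and $\epsilon/|x-y|>\kappa$ on $D$. Note that $|t|\le d$ on $D$. Choose $C>0$ with $u+\frac C2|x|^2$ convex on $D$, and put $\omega=\min\{f_\F(r,\kappa,\cdot),C\}$. Choose $s_0>0$ with $u+s_0d<a$ on $\partial D\cap\{t\ge0\}$. We claim that no $\chi\in C^2([-d,d])$ satisfies
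\begin{equation}\label{barrier}
\chi(0)=0,\qquad0<\chi'\le s_0,\qquad\chi''>\omega(\chi').
\end{equation}

For such a $\chi$, the function $u+\chi\circ t$ is less than $a$ on $\partial D$ and equals $a$ at $z$. So it has an interior maximum point $x$. There $-\chi\circ t$, plus a constant, is an upper test function for $u$. Its jet is
\[
\cR\big(u(x),\ \chi',\ \chi'',\ \epsilon/|x-y|\big),
\]
where $e=-Dt(x)$ and the derivatives of $\chi$ are taken at $t(x)$. By (P), (N) and \eqref{char}, we get $\chi''\le f_\F(r,\kappa,\chi')$. Quasi-convexity gives $\chi''\le C$. This contradicts \eqref{barrier}, and the claim follows.

Testing the claim with linear functions $\chi$ shows that $\omega\ge0$ on $(0,s_0]$. Since $\omega$ is bounded and upper semicontinuous there, it is the decreasing limit of continuous functions $\omega_i>\omega$. If $\int_0^{s_0}ds/\omega_i>2d$, then the formula
\[
\int_{\chi'(t)}^{s_0}\frac{ds}{\omega_i(s)}=d-t,\qquad\chi(0)=0,
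\]
defines a solution of \eqref{barrier}. Hence $\int_0^{s_0}ds/\omega_i\le2d$ for all $i$. By monotone convergence, $\int_0^{s_0}ds/\omega\le2d$. Finally, $f_\F(r,\kappa,\cdot)\ge\omega$.
\end{proof}

\begin{cor}\label{cor:hopf}
Let $u>r$ be locally quasi-convex and $\F$-subharmonic on a connected open set $V$. If $u$ attains its maximum and is not constant, then $f_\F(r,-\nu,\cdot)$ is non-Osgood for all large $\nu$.
\end{cor}

\begin{proof}
As in Hopf's proof of the strong maximum principle, there is a closed ball in $V$ which meets the maximum set in exactly one point, lying on its boundary. Apply Lemma \ref{lem:touch} with $\epsilon=-1$.
\end{proof}

\begin{lem}[Extension by a constant]\label{lem:ext}
Let $u\in\F(V)$ be continuous, with $u\le a$ and $\{u=a\}$ non-empty and compact. Suppose that $L_\F(0)\supset[a-\eta,a]$ for some $\eta>0$. Then on every bounded open set containing $V$, \eqref{C} fails for a pair in which $v$ is constant.
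\end{lem}

\begin{proof}
Choose an open set $V'$ with $\{u=a\}\subset V'\Subset V$, and $c\in(a-\eta,a)$ with $u<c$ on $\partial V'$. Since $(c,0,0)\in\partial\F$, the constant $c$ is $\F$-subharmonic and $-c$ is $\FD$-subharmonic. The function equal to $\max\{u,c\}$ on $V'$ and to $c$ elsewhere is $\F$-subharmonic on $\R^n$. Pair it with $v=-c$.
\end{proof}

\subsection{Proof of the Isotropic Comparison Theorem}

\noindent\emph{Step 1: reduction to a flat pair.}
By \eqref{iso} and tangential ellipticity, $\Sigma(p)=\emptyset$ for $p\ne0$. Hence $Z\subset\{0\}$. Suppose that comparison fails on $\Omega$. Theorem \ref{thm:A}(b) provides a flat pair $u\le a$, $v\le b$ on some $V\subset\Omega$. By \eqref{levels},
\[
[-b,a]\subset L_\F(0)\qquad\text{and}\qquad[-a,b]\subset L_{\FD}(0).
\]
Fix $r\in(-b,a)$, and replace $V$ by a component of $\{u>r,\ v>-r\}$ which meets the contact set. The new contact set is still non-empty and compact.

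\smallskip\noindent\emph{Step 2: one of the two functions is constant.}
In case (ii) this is immediate. In case (i), suppose that neither is constant. By Corollary \ref{cor:hopf}, there is $\nu>0$ such that $f_\F(r,-\nu,\cdot)$ and $f_{\FD}(-r,-\nu,\cdot)$ are both non-Osgood.

The second function is non-negative for small $s$, so $\cR(-r,s,0,-\nu)\in\FD$. By duality and isotropy, this means that $\cR(r,s,0,\nu)\notin\Int\F$.

Let $\theta$ be the constant of Definition \ref{def:ell} for the set $\{r\}\times\{|p|\le1\}\times\{\|A\|\le1\}$. Choose $C$ with $\theta C>2\nu(n-1)$. Since
\[
\cR(r,s,0,\nu)=\cR(r,s,Cs,-\nu)+(0,\,0,\,CsP_e-2\nu sP_{e^\perp}),
\]
we conclude that $\cR(r,s,Cs,-\nu)\notin\F$ for small $s$. Thus $f_\F(r,-\nu,s)<Cs$ for small $s$, which is impossible for a non-Osgood function.

\smallskip\noindent\emph{Step 3: part (a), and necessity in (b).}
After exchanging $\F$ and $\FD$ if necessary, we have $v\equiv b$. Then $K=\{x\in V:u=a\}$ is non-empty and compact, and Lemma \ref{lem:ext} proves (a).

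Now let $\Omega=B_R(0)$. Choose $z\in K$ with $|z|$ maximal, and $\rho\in(|z|,R)$. There is an open ball of radius $\rho$ which contains $K\setminus\{z\}$ and has $z$ on its boundary. By Lemma \ref{lem:touch} with $\epsilon=1$, the function $f_\F(r,\kappa,\cdot)$ is non-Osgood for $1/R<\kappa<1/\rho$.

\smallskip\noindent\emph{Step 4: sufficiency in (b).}
By duality we may take $\G=\F$. Let $f=f_\F(r,\kappa,\cdot)$ be non-Osgood on $(0,s_0]$, and fix $\rho\in(1/\kappa,R)$. For $s\in(0,s_0]$, consider the numbers $\lambda$ such that
\begin{equation}\label{select}
\lambda>\min\{f(s),1\}\qquad\text{and}\qquad\cR(r,s,\lambda,1/\rho)\in\Int\F .
\end{equation}
They form an interval, which is non-empty by \eqref{char} and tangential ellipticity. For fixed $\lambda$, both conditions are open in $s$. A partition of unity therefore gives a continuous function $\lambda=\omega(s)$ satisfying \eqref{select} on $(0,s_0]$. In particular, $\omega>0$ and $\int_0^{s_0}ds/\omega<\infty$.

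For small $d\in(0,R-\rho)$, define $\chi\in C^1([0,d])\cap C^2((0,d])$ by
\[
\int_0^{\chi'(t)}\frac{ds}{\omega(s)}=t,\qquad\chi(0)=0 .
\]
Then $\chi'(0)=0$, and for $t>0$ we have $\chi'>0$ and $\chi''=\omega(\chi')$. Put
\[
u(x)=r-\chi\big((|x|-\rho)^+\big)\qquad\text{on }B_{\rho+d}(0).
\]
For $|x|>\rho$, the jet of $u$ is $\cR(u(x),\chi',\omega(\chi'),1/|x|)$. It lies in $\F$ by \eqref{select}, (P) and (N).

For $|x|\le\rho$, we have $Du(x)=0$, and $u=r$ on $\overline{B}_\rho(0)$. So an upper test jet at $x$ has the form $(r,0,A)$, where the quadratic form $A$ is non-negative on a half-space and hence everywhere. This jet lies in $\F$ because $r\in L_\F(0)$.

Thus $u$ is $\F$-subharmonic, with maximum set $\overline B_\rho(0)$. By Lemma \ref{lem:ext}, comparison fails on $B_R(0)$.\qed

\section{Comparison Principles for Nonlinear Operators}

Suppose that $F\in C(\J)$ has a zero, is non-increasing in $r$ and non-decreasing in $A$, and is strictly increasing in the direction $(0,0,I)$. Then $\F=\{F\ge0\}$ is a subequation with $\Int\F=\{F>0\}$. Hence \eqref{C} is comparison for viscosity sub- and supersolutions of $F=0$. The dual is defined by the operator $-F(-J)$.

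\subsection{Isotropic operators}

\begin{proof}[Proof of Theorem \ref{thm:C}]
On bounded sets, \eqref{UE} gives
\[
F(r,p,A+B)-F(r,p,A)\ge\alpha\tr B^+-\beta\tr B^- .
\]
So $\F$ is locally uniformly elliptic. By Lemma \ref{lem:ext} and Step 3 above, failure of comparison on a bounded open set implies failure on each ball containing it. Also $L_\F(0)=\{r:F(r,0,0)=0\}$.

Put $h(s)=F(r,se,0)$ for $r\in\Int L_\F(0)$. Passing to the dual replaces $r$ by $-r$ and $h$ by $-h$. Moreover, \eqref{critC} forces the continuous function $h$ to have constant sign for small $s>0$. By Theorem \ref{thm:B}(b), it remains to show that $f=f_\F(r,\kappa,\cdot)$ is non-Osgood for some $\kappa>0$ if and only if $h$ is non-Osgood and $h(s)\ge cs$ near $0$ for some $c>0$.

If $f$ is non-Osgood, put $\omega=\min\{f,1\}$. For small $s$,
\[
0\le F(\cR(r,s,\omega(s),\kappa))\le h(s)-\alpha\,\omega(s)-\alpha(n-1)\kappa s ,
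\]
which gives both properties of $h$. Conversely, if $h$ has these properties, take $\kappa=c/(2\beta(n-1))$. For small $s$,
\[
F\big(\cR(r,s,h(s)/(2\beta),\kappa)\big)\ge\tfrac12h(s)-\beta(n-1)\kappa s\ge0 .
\]
So $f\ge h/(2\beta)$ is non-Osgood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For $k=1$, the subequation $\F=\{\tr A\ge H(|p|)\}$ satisfies (i) of Theorem \ref{thm:B}.

For $k\ge2$, let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ be the G\aa rding cone. By G\aa rding's theorem (see \cite[Section 11.6]{CHLP}), if $A\in\overline\Gamma_k$ and $B\in\Gamma_k$, then $A+B\in\Gamma_k$ and $\sigma_k(A+B)>\sigma_k(A)$. It follows that
\[
\F=\{A\in\overline\Gamma_k,\ \sigma_k(A)\ge H(|p|)\}
\]
is a subequation with $\Int\F=\{A\in\Gamma_k,\ \sigma_k(A)>H(|p|)\}$. So \eqref{C} is comparison for admissible sub- and supersolutions. Since $k\le n-1$, we have $P_{p^\perp}\in\Gamma_k$, and $\F$ is tangentially elliptic. Its subharmonics are classically subharmonic, so (ii) holds.

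In both cases $L_\F(0)=\R$ if $H(0)=0$, and $L_\F(0)=\emptyset$ otherwise. For $\mu>0$,
\[
\sigma_k(\lambda P_e+\mu P_{e^\perp})=\binom{n-1}{k-1}\lambda\mu^{k-1}+\binom{n-1}{k}\mu^k .
\]
This is positive exactly when $\lambda>-(n-k)\mu/k$, and then the matrix lies in $\Gamma_k$. Hence, for $\kappa>0$,
\[
f_{\FD}(r,\kappa,s)=\frac{H(s)-\binom{n-1}{k}(\kappa s)^k}{\binom{n-1}{k-1}(\kappa s)^{k-1}} .
\]
If this is non-Osgood for some $\kappa>1/R$, then $H(s)>0$ for small $s>0$ and the last two conditions of \eqref{critD} hold. Conversely, under these conditions, for $\kappa$ slightly larger than $1/R$ it is at least $cH(s)/s^{k-1}$ near $0$, with $c>0$. So it is non-Osgood.

If $k=1$, then $f_\F$ is given by the same formula with $-H$ in place of $H$. If $k\ge2$, then $f_\F(r,\kappa,s)<0$ for $\kappa>0$, because $\tr A\ge0$ on $\F$. Since \eqref{critD} forces $H$ to have constant sign for small $s>0$, Theorem \ref{thm:B}(b) completes the proof.
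\end{proof}

\subsection{Regular gradients without symmetry}
Theorem \ref{thm:A} also goes beyond the General Comparison Theorem when $G$ is trivial.

\begin{exe}[No regularity in the gradient]
Let $F$ be as at the start of this section, and suppose that $F(r,p,A+P)>F(r,p,A)$ for all non-zero $P\ge0$. By \eqref{crit}, a critical jet has $A=0$ and $F(r,p,0)=0$. So if $F(r,p,0)$ never vanishes, comparison holds on every bounded open set. An example is the special Lagrangian operator with variable phase,
\[
F(r,p,A)=\sum_{i=1}^n\arctan\lambda_i(A)-\Theta(r,p),
\]
where $\Theta$ is any continuous function with values in $(0,n\pi/2)$ which is non-decreasing in $r$.
\end{exe}

\begin{exe}[Ellipticity in one direction]
Suppose that $\F=\{F\ge0\}$ over a neighborhood of $p$, where $F$ is of class $C^1$ and $F_r\le0$. Suppose also that $\ip{F_A\xi}{\xi}>0$ on $\Sigma(p)$ for some vector $\xi=\xi(p)$. Then $p$ is regular.

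Indeed, given $Q$ and $K$, put $\psi=e^{\mu\ip\xi x}-C$. Then
\[
dF(J)\cdot J^2_x\psi=F_r\psi+\mu e^{\mu\ip\xi x}\big(\ip{F_p}{\xi}+\mu\ip{F_A\xi}{\xi}\big).
\]
Choose first $\mu$ and then $C$ large. The expression is then positive on $Q\times K$, and hence on a neighborhood of it. This gives \eqref{reg} with $\psi_j=\psi/j$ for large $j$.

This covers the three operators which \cite[Section 1.8]{CHLP} lists as out of reach of monotonicity cones. For the minimal surface operator, $Z=\emptyset$. For the $q$-Laplacian with $1<q\le\infty$ and $n\ge2$, take $\F=\overline{\{p\ne0,\ F>0\}}$ and $\xi=p$, so that $Z\subset\{0\}$. Here $f_\F$ and $f_{\FD}$ are linear in $s$. By Corollary \ref{cor:hopf}, both members of a flat pair of slope $0$ would be constant near each contact point. This is incompatible with a compact contact set, so comparison holds. For these three operators the conclusion is known \cite{BB}.
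\end{exe}

\section{Failure of Comparison when a Hypothesis is Dropped}

The condition on $L_\F(0)$ cannot be removed from Theorem \ref{thm:M}. The cone $\{A\ge|p|I/R\}$ is isotropic and is its own monotonicity cone, but comparison fails for it on balls of radius greater than $R$ \cite[Example 7.7]{CHLP}.

In each of the next examples $(r,0,0)\in\Int\F$ for all $r$. Then $\FD$-subharmonic functions have no finite local maxima, so \eqref{C} holds whenever $u$ or $v$ is constant. Comparison nevertheless fails, so the conclusion of Theorem \ref{thm:B}(a) is false.

\begin{exe}[Dimension one]\label{exe:1}
The functions $x-|x|^3/12$ and $x-1/12$ are $C^2$ solutions of $u''=-\big||u'|-1\big|^{1/2}$ on $(-1,1)$. They have the same boundary values.
\end{exe}

\begin{exe}[No tangential ellipticity]
Let $n\ge2$, and let $\F$ be the closure of
\[
\big\{p\ne0,\ \ip{Ap}{p}>-|p|^2\,\big||p|-1\big|^{1/2}\big\}.
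\]
This subequation is isotropic. The functions $|x|-\big||x|-2\big|^3/12$ and $|x|-1/12$ have jets in $\partial\F$ on the annulus $1<|x|<3$, and they agree on its boundary.
\end{exe}

\begin{exe}[No isotropy]
For $n\ge2$, consider the uniformly elliptic equation $\Delta u=-|Du-e_1|^{1/2}$. Subtracting $x_1$ from $u$ turns it into $\Delta u=-|Du|^{1/2}$. By Theorem \ref{thm:D}, comparison fails on every ball.
\end{exe}

\end{document}
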